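\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem*{known}{Theorem (Nikolov)}
\newtheorem*{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}

\title{A short proof of arbitrarily fast torsion growth\\ in finitely presented pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikolov proved that torsion in the abelianizations of open normal subgroups of a pro-$p$ group with two generators and two relations can grow arbitrarily fast. We give a short proof with an explicit presentation, using only a finite permutation action and the transfer. The proof also shows that one relation is enough and that, as Nikolov conjectured, the chain of subgroups can have trivial intersection.
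\end{abstract}

\section{Introduction}

Fix a prime $p$. For a finitely generated pro-$p$ group $G$, let $G^{\ab}=G/\overline{[G,G]}$, and let $t(G^{\ab})$ be the order of its (finite) torsion subgroup. Presentations are pro-$p$ presentations, and $[g,h]=ghg^{-1}h^{-1}$.

\paragraph{Known results.}
In a finitely presented discrete group, the torsion in the abelianization of a finite index subgroup is at most exponential in the index \cite[Lemma 27]{AGN}. Kar, Kropholler and Nikolov \cite{KKN} showed that there is no bound for finitely generated groups, even solvable ones of derived length $3$. Nikolov \cite[Theorem 1]{N} then showed that there is no bound for finitely presented pro-$p$ groups.

\begin{known}
For every function $f\colon\N\to\N$ there are a pro-$p$ group $\Gamma$, presented by two generators and two relations, and an infinite chain of open normal subgroups $\Gamma>\Gamma_1>\Gamma_2>\cdots$ such that $\log_p t(\Gamma_n^{\ab})>f(\log_p|\Gamma:\Gamma_n|)$ for all $n\ge1$.
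\end{known}

The proof in \cite{N} is the only one we know of. It constructs the relators and the subgroups together, by induction. Each stage needs a subgroup with infinite abelianization. This comes from the $p$-largeness theorem of Button and Thillaisundaram \cite{BT}, which rests on work of Lackenby \cite{L} and Schlage-Puchta \cite{SP}. A perturbation lemma, proved using rational representation theory and applied to a relation module, then creates torsion. A final approximation argument shows that the torsion survives in the limit. The proof does not give $\bigcap_n\Gamma_n=1$, and Nikolov conjectures, just after the statement of the theorem, that this can be arranged.

\paragraph{What is new.}
We write the group and the chain down directly. Recall the Frattini series of a pro-$p$ group $G$: $\Phi^0(G)=G$ and $\Phi^{k+1}(G)=\Phi(\Phi^k(G))$, where $\Phi(G)=\overline{G^p[G,G]}$. Let $F$ be the free pro-$p$ group on $x,y$, and put
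\[
x_m=y^{-p^m}xy^{p^m},\qquad c_m=[x,x_m]\qquad(m\ge0).
\]

\begin{thm}
Let $f\colon\N\to\N$ be any function. For $n\ge1$ put
\[
d_n=\log_p|F:\Phi^{n+2}(F)|,\qquad e_n=p^{\,1+d_n+\max\{f(1),\dots,f(d_n)\}},
\]
and let
\[
r=c_1^{e_1}c_2^{e_2}c_3^{e_3}\cdots\in F.
\]
Let $\Gamma$ be either $\langle x,y\mid r\rangle$ or $\langle x,y\mid r,\,c_0\rangle$, and let $\Gamma_n=\Phi^{n+2}(\Gamma)$. Then $\Gamma>\Gamma_1>\Gamma_2>\cdots$ is a strictly decreasing chain of open normal subgroups with trivial intersection, and
\[
\log_p t(\Gamma_n^{\ab})>f(\log_p|\Gamma:\Gamma_n|)\qquad\text{for all }n\ge1.
\]
\end{thm}

The product $r$ converges because the $e_n$ are powers of $p$ tending to infinity. The second presentation gives Nikolov's theorem together with the conjectured strengthening, and the first shows that one relation suffices. The same proof covers both.

The idea is that for each $n$ there is a subgroup $H$ of index at most $p^{n+2}$ in which every $c_m$ with $m\ne n$ is still a commutator. In $H^{\ab}$ the relation $r=1$ therefore reads $c_n^{e_n}=1$. So each $n$ can be treated on its own, and we need no induction, largeness, representation theory or approximation argument.

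Taking the relator to be a convergent product of high $p$-powers is an idea from \cite{N}. Isolating one commutator by shifting a sparsely supported element of a wreath product goes back to B.~H.~Neumann and H.~Neumann \cite{NN}.

\section{Proof of the theorem}

We first recall some standard facts about a finitely generated pro-$p$ group $G$ (see \cite[Chapter~1]{DDMS}). The subgroups $\Phi^k(G)$ are open and normal, and an epimorphism $G\to Q$ maps $\Phi^k(G)$ onto $\Phi^k(Q)$. An open subgroup of index at most $p^k$ contains $\Phi^k(G)$, since it is reached from $G$ in at most $k$ steps, each normal of index $p$. Hence $\bigcap_k\Phi^k(G)=1$, and the series is strictly decreasing if $G$ is infinite.

Our group $\Gamma$ maps onto $\Z_p^2$, so it is infinite. This gives all the assertions of the theorem except the inequality. It also gives
\begin{equation}\label{index}
1\le\log_p|\Gamma:\Gamma_n|\le d_n .
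\end{equation}
To prove the inequality, fix $n\ge1$ and write $e=e_n$.

\paragraph{Step 1: an action of $\Gamma$ on a finite set.}
Permutations act on the left, and $\delta$ is the Kronecker symbol. Define permutations of $P=\Z/p\times\Z/e$ by
\[
\alpha(j,k)=(j,\,k+\delta_{j,0}),\qquad \beta(j,k)=(j+1,\,k).
\]
Their commutator has order $e$, since
\begin{equation}\label{comm}
[\alpha,\beta](j,k)=(j,\,k+\delta_{j,0}-\delta_{j,1}).
\end{equation}
Put $\xi_0=\alpha$, $\xi_{p^n}=\beta$, and $\xi_i=1$ for all other $i\in\Z/p^{n+1}$. Let $x$ and $y$ act on $\Z/p^{n+1}\times P$ by
\[
x(i,\omega)=(i,\,\xi_i\omega),\qquad y(i,\omega)=(i+1,\,\omega).
\]
Both permutations have the form
\begin{equation}\label{tri}
(i,j,k)\longmapsto\bigl(i+u,\ j+v(i),\ k+w(i,j)\bigr)
\end{equation}
for a constant $u$ and functions $v,w$. The permutations of this form make up a finite $p$-group (an iterated wreath product of cyclic groups), so we get a continuous action of $F$. In this action
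\begin{equation}\label{act}
x_m(i,\omega)=(i,\,\xi_{i+p^m}\,\omega),\qquad
c_m(i,\omega)=(i,\,[\xi_i,\xi_{i+p^m}]\,\omega).
\end{equation}
The commutator $[\xi_i,\xi_{i+p^m}]$ is trivial unless $\{i,i+p^m\}=\{0,p^n\}$. In that case it equals $[\alpha,\beta]^{\pm1}$, and $p^m\equiv\pm p^n\pmod{p^{n+1}}$, which forces $m=n$. Thus $c_n^e$ and all the $c_m$ with $m\ne n$ act trivially. Hence $r$ and $c_0$ act trivially, and the action factors through $\Gamma$. From now on we work in $\Gamma$.

\paragraph{Step 2: torsion in a stabilizer.}
By \eqref{tri}, $\Gamma$ permutes the $p^{n+2}$ sets $\{(i,j)\}\times\Z/e$. Let $H$ be the stabilizer of the set $L=\{(0,0)\}\times\Z/e$. Then $H$ is open of index at most $p^{n+2}$, so $\Gamma_n\le H$.

Again by \eqref{tri}, $H$ acts on $L$ by translations, which gives a homomorphism $H^{\ab}\to\Z/e$. By \eqref{comm} and \eqref{act}, $c_n$ lies in $H$ and translates $L$ by $1$. So the class $z$ of $c_n$ in $H^{\ab}$ has order at least $e$.

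Now let $m\ne n$. Then $p^m\not\equiv p^n\pmod{p^{n+1}}$, so $\xi_{p^m}$ is $1$ or $\alpha$. Since $\alpha$ does not change the coordinate $j$, both $x$ and $x_m$ lie in $H$, and therefore $c_m\in[H,H]$. Applying the continuous map $H\to H^{\ab}$ to the relation $r=1$ gives $z^e=1$. Thus \emph{$z$ has order exactly $e$.}

\paragraph{Step 3: transfer.}
For an open subgroup $K$ of $H$, the transfer is a homomorphism $V\colon H^{\ab}\to K^{\ab}$ whose composite with the natural map $K^{\ab}\to H^{\ab}$ is $h\mapsto h^{|H:K|}$ \cite[III.9]{B}.\footnote{Explicitly, let $S$ be a left transversal of $K$ in $H$. For $h\in H$ and $s\in S$ define $s'\in S$ by $hsK=s'K$. Then $V(h)$ is the class of $\prod_{s\in S}(s')^{-1}hs$. This is continuous in $h$ because $K$ is open, and its image in $H^{\ab}$ is $h^{|S|}$ because $s\mapsto s'$ permutes $S$.} Take $K=\Gamma_n$. Then $V(z)$ is a torsion element of $\Gamma_n^{\ab}$. It maps to $z^{|H:\Gamma_n|}$, so its order is at least $e/|H:\Gamma_n|$. By \eqref{index} and the definition of $e=e_n$,
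\[
\log_p t(\Gamma_n^{\ab})\ \ge\ \log_p e_n-d_n\ =\ 1+\max\{f(1),\dots,f(d_n)\}\ >\ f(\log_p|\Gamma:\Gamma_n|).
\]
This proves the theorem. \qed

\begin{rem}
Nikolov's statement does not require the presentation to be minimal, but the group $F/R=\langle x,y\mid r,c_0\rangle$ does need two relations. The action of $F$ in Step~1 makes sense for any $n\ge0$ and any power $e$ of $p$. For $(n,e)=(0,p)$, $r$ acts trivially and $c_0$ does not. For $(n,e)=(1,pe_1)$, $c_0$ acts trivially and $r$ does not. So neither relator alone generates $R$ as a closed normal subgroup, and the two form a basis of $R/\overline{R^p[R,F]}$ over $\mathbb F_p$. As $R\le\Phi(F)$, the dimension of this space is the minimal number of relations of $F/R$.
\end{rem}

\end{document}
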